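\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite,colonequals}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}

\newenvironment{parts}
 {\renewcommand{\theenumi}{\thethm.\arabic{enumi}}%
  \renewcommand{\labelenumi}{(\theenumi)}%
  \begin{enumerate}}
 {\end{enumerate}}

\usepackage[colorlinks,bookmarks=false]{hyperref}

\begin{document}

\title[An elementary classification of some complete mappings]{An elementary classification of the complete mappings $aX^{3q}+bX^{2q+1}+cX^{q+2}+dX^3$ of $\F_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ding, Xiong and Zieve classified the complete mappings of $\F_{q^2}$ of the form $aX^{3q}+bX^{2q+1}+cX^{q+2}+dX^3$, for every prime power $q$. Their proof uses Weil's bound, permutation groups, a computer search, a long analysis of base-$3$ digits, and the classification of permutation rational functions of degree three. We give a short self-contained proof of their theorem. It needs only power sums over finite fields and the norm map from $\F_{q^2}$ to $\F_q$, and every step can be checked by hand.
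\end{abstract}

\maketitle


\section{Introduction}

A function $f$ from a finite field to itself is a \emph{complete mapping} if both $f$ and $x\mapsto f(x)+x$ are bijective. The notion goes back to Mann \cite{Mann}, who used it to build orthogonal Latin squares. Few families of polynomials have had all their complete mappings determined. This paper gives a short proof of one such determination, which is due to Ding, Xiong and Zieve \cite[Thm.~1.1]{DXZ}.

Two polynomials over $\F_{q^2}$ are called \emph{$\F_q$-linearly conjugate} if the functions they induce on $\F_{q^2}$ are conjugate under an invertible $\F_q$-linear map.

\begin{thm}[Ding--Xiong--Zieve]\label{main}
Let $q$ be a prime power, and let
\[
f(X)\colonequals aX^{3q}+bX^{2q+1}+cX^{q+2}+dX^3
\]
with $a,b,c,d\in\F_{q^2}$. In order that $f(X)$ be a complete mapping of\/ $\F_{q^2}$, it is necessary and sufficient that either
\begin{parts}
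\item\label{mono} $f(X)$ and $\gamma X^{q+2}$ are\/ $\F_q$-linearly conjugate for some $\gamma\in\F_{q^2}^*$ satisfying $\gamma^{2q-2}-\gamma^{q-1}+1=0$; or
\item\label{add} $3\mid q$, $b=c=0$, $a^{q+1}\ne d^{q+1}$, and no element of\/ $\F_{q^2}^*$ is a root of $aX^{3q-1}+dX^2+1$.
\end{parts}
\end{thm}

\begin{rmk}
The monomials in \eqref{mono} were found by Zieve \cite{Z}. For even $q$, a slightly weaker form of the theorem was obtained by Chan et al.\ \cite{CDLXXZ}. Li and Xiong \cite{LX} recently reproved and generalized that result by trace arguments, starting from the classification of permutation quadrinomials in \cite{DZ-quad}. For odd $q$, the only earlier proof we know is the one in \cite{DXZ}.
\end{rmk}

The earlier proofs all put $f(X)$ into a normal form, and then ask which linear maps can be added to each normal form without destroying bijectivity. For even $q$ we need neither step. In that case the restrictions of $f$ to lines yield cubic permutation polynomials of $\F_q$, and we read off $f$ from their coefficients. For odd $q$ we keep the plan of \cite{DXZ}, but replace its difficult steps by short arguments. Three statements about linear perturbations are required.

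\begin{prop}\label{first}
Let $q\not\equiv 1\pmod 3$ be a prime power, and put $F(X)\colonequals X^{q+2}+bX^q+cX$ with $b,c\in\F_{q^2}$.
\begin{parts}
\item\label{first1} If $b=0\ne c$, then $F(X)$ permutes\/ $\F_{q^2}$ exactly when $c^{2q-2}-c^{q-1}+1=0$.
\item\label{first2} If $b\ne 0$ and $q$ is odd, then $F(X)$ does not permute\/ $\F_{q^2}$.
\end{parts}
\end{prop}

\begin{prop}\label{second}
If $q\equiv 5\pmod 6$ and $a,b,c,d\in\F_q$ satisfy $ad\ne bc$, then $(X^3+aX+bY,\,Y^3+cX+dY)$ does not permute\/ $\F_q\times\F_q$.
\end{prop}

\begin{prop}\label{third}
If $3\mid q$, $e$ is a nonsquare in\/ $\F_q$, and $a,b,c,d\in\F_q$ satisfy $ad\ne bc$, then $(X^3+aX+bY,\,X^2Y-eY^3+cX+dY)$ does not permute\/ $\F_q\times\F_q$.
\end{prop}

The normal forms are taken with respect to the following relation.

\begin{defn}
Let $U$ and $V$ be $\F_q$-vector spaces. Maps $f\colon U\to U$ and $g\colon V\to V$ are \emph{$\F_q$-linearly equivalent} if $g=\rho\circ f\circ\eta$ for some $\F_q$-linear bijections $\rho\colon U\to V$ and $\eta\colon V\to U$.
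\end{defn}

\begin{prop}\label{forms}
Let $q\not\equiv 1\pmod 3$ be odd, and let $P,Q\in\F_q[X,Y]$ be cubic forms such that $(P,Q)$ permutes\/ $\F_q\times\F_q$. Then, up to\/ $\F_q$-linear equivalence, $(P,Q)$ is one of these maps:
\begin{parts}
\item\label{f1} $X^{q+2}$, acting on\/ $\F_{q^2}$;
\item\label{f2} $(X^3,Y^3)$;
\item\label{f3} $(X^3,X^2Y-eY^3)$, where $3\mid q$ and $e$ is a nonsquare in\/ $\F_q$.
\end{parts}
\end{prop}

Up to changes of variables, these four propositions are special cases of \cite[Thms.~1.4--1.6 and 1.10]{DXZ}; we prove only the cases that Theorem~\ref{main} requires. What is new here is the treatment of even $q$ and the proofs of Propositions~\ref{second} and \ref{third}. In \cite{DXZ}, Proposition~\ref{second} is obtained from monodromy groups and Weil's bound for $q>1793$, and by computer for smaller $q$. We deduce it from two coefficients of polynomials in two variables. Proposition~\ref{third} is obtained there from Hermite's criterion for a polynomial of degree $9$, through inductions on base-$3$ expansions. We instead exhibit two points with the same image.

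The remaining arguments adapt known ones. Assertion \eqref{first1} and its reduction to a cubic over $\F_q$ come from \cite[Cor.~2.3]{Z}. Our proof of \eqref{first2} condenses that of \cite[Lemma~2.5]{DXZ}. Proposition~\ref{forms} is derived in \cite{DXZ} from the classification of permutation rational functions of degree three \cite{FM,DZ-AA}. We prove it directly, using the two power sums with which Hou \cite[\S 3]{Hou} treated such functions. None of these references is needed to follow the proofs.

Sections~2--5 contain the proofs of the four propositions, in the order stated. Section~6 treats even $q$ and completes the proof of Theorem~\ref{main}.


\section{Bijections induced by $X^{q+2}+bX^q+cX$}

The goal of this section is Proposition~\ref{first}. We start with two standard facts. First, for any integer $k\ge 0$,
\begin{equation}\label{power}
\sum_{x\in\F_q}x^k=
\begin{cases}
-1&\text{if $k$ is a positive multiple of $q-1$,}\\
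0&\text{otherwise.}
\end{cases}
\end{equation}
Second, the norm $N(z)\colonequals z^{q+1}$ on $\F_{q^2}$ takes each value in $\F_q^*$ exactly $q+1$ times.

\begin{lemma}\label{norm}
Let $R\in\F_q[X,Y]$ be an irreducible quadratic form, and let $\Lambda$ be a line through the origin of\/ $\F_q\times\F_q$. Then $R$ takes each value in\/ $\F_q^*$ at some point outside $\Lambda$.
\end{lemma}

\begin{proof}
Up to a nonzero constant, $R(x,y)$ equals $N(x+ry)$ for some $r\in\F_{q^2}\setminus\F_q$. So $R$ takes each nonzero value at $q+1\ge 3$ points, at most two of which lie on $\Lambda$.
\end{proof}

The next lemma is Dickson's description of cubic permutation polynomials \cite{Dickson}.

\begin{lemma}\label{cubic}
Let $q\not\equiv 1\pmod 3$, and let $h(T)=AT^3+BT^2+CT+D\in\F_q[T]$ with $A\ne 0$. Then $h(T)$ permutes\/ $\F_q$ if and only if $B^2=3AC$ and $h(t)\ne h(0)$ for all $t\in\F_q^*$.
\end{lemma}

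\begin{proof}
The second condition is clearly necessary, and we may assume $A=1$. If $q\equiv 2\pmod 3$, then $h(T-B/3)$ differs by a constant from $T^3+ET$, where $E\colonequals C-B^2/3$. This polynomial permutes $\F_q$ when $E=0$. When $E\ne 0$ it does not, since Lemma~\ref{norm} provides $x\ne y$ with $x^2+xy+y^2=-E$.

If $3\mid q$, then $h(T+1)-h(T-1)=BT+2+2C$, which has a root in $\F_q$ when $B\ne 0$. When $B=0$ the map $h(T)-h(0)$ is additive, so it is bijective exactly when it has no root in $\F_q^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
Let $b=0\ne c$. Then $F(z)=z(N(z)+c)$, so $N(F(z))=h(N(z))$ with
\[
h(T)\colonequals T(T+c)(T+c^q)\in\F_q[T].
\]
Since $F(\zeta z)=\zeta F(z)$ whenever $N(\zeta)=1$, the image of $F$ is a union of fibers of $N$. Hence this image is $N^{-1}(h(\F_q))$, and $F$ permutes $\F_{q^2}$ if and only if $h$ permutes $\F_q$. In the notation of Lemma~\ref{cubic},
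\[
B^2-3AC=(c+c^q)^2-3c^{q+1}=c^2(c^{2q-2}-c^{q-1}+1).
\]
If this vanishes then $c\notin\F_q$, so $h$ has no root in $\F_q^*$. Thus Lemma~\ref{cubic} gives \eqref{first1}.

Now let $q=2m+1$ be odd and $b\ne 0$. As $\binom{q-1}{j}=(-1)^j$ in $\F_q$, we have
\[
F(z)^{q-1}=\sum_{j=0}^{2m}(-bz^q)^j\,z^{2m-j}\,(N(z)+c)^{2m-j}.
\]
Replacing $z$ by $\zeta z$, where $\zeta$ has order $q+1$, multiplies the $j$-th term by $\zeta^{2m-2j}$. This factor differs from $1$ unless $j=m$, so only the middle term survives summation over $z\in\F_{q^2}$. By \eqref{power},
\[
\sum_{z\in\F_{q^2}}F(z)^{q-1}=(-b)^m(q+1)\sum_{t\in\F_q}(t^2+ct)^m=-(-b)^m\ne 0.
\]
For bijective $F$ the left side would be $\sum_{z\in\F_{q^2}}z^{q-1}=0$. This proves \eqref{first2}.
\end{proof}


\section{Bijections induced by $(X^3+aX+bY,\,Y^3+cX+dY)$}

Here we apply the idea of Hermite's criterion to both coordinates at once, without eliminating a variable.

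\begin{proof}[Proof of Proposition~\ref{second}]
Put $U\colonequals X^3+aX+bY$ and $V\colonequals Y^3+cX+dY$, and suppose that $(U,V)$ is bijective. Let $n\colonequals(q+1)/3$, and let $(i,j)$ be either $(n,n)$ or $(n+1,n-1)$. Since $j<q-1$, bijectivity and \eqref{power} give
\[
\sum_{x,y\in\F_q}U(x,y)^i\,V(x,y)^j=\sum_{u\in\F_q}u^i\sum_{v\in\F_q}v^j=0.
\]
A monomial of $U^iV^j$ contributes to the left side only if both its exponents are positive multiples of $q-1$. The leading monomial $X^{3i}Y^{3j}$ does not contribute, because $3j\in\{q+1,q-2\}$ and $q\ge 5$. All other monomials have degree at most $6n-2=2q$, which is less than $3(q-1)$. Hence only $X^{q-1}Y^{q-1}$ can contribute, and its coefficient in $U^iV^j$ must be zero.

To find this coefficient, expand $U^iV^j$ as a product of $2n$ trinomials. Selecting $aX$, $bY$, $cX$ or $dY$ from one factor in place of its cubic term lowers the total degree by $2$, and changes the exponent of $Y$ by
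\[
0,\quad 1,\quad -3\quad\text{or}\quad -2,
\]
respectively. As $2(q-1)=6n-4$, we must make exactly two such selections, and the two changes must add up to $q-1-3j$.

For $(i,j)=(n,n)$ the required sum is $-2$, so we select $aX$ and $dY$, or else $bY$ and $cX$. For $(i,j)=(n+1,n-1)$ it is $1$, so we select $aX$ and $bY$. Counting the ways to do so, we obtain
\[
n^2(ad+bc)=0\qquad\text{and}\qquad (n+1)n\,ab=0.
\]
In $\F_q$ we have $n=1/3$ and $n+1=4/3$, both of which are nonzero. Thus $ab=0$, so one of $ad$ and $bc$ vanishes. Since $ad+bc=0$, both vanish, contrary to $ad\ne bc$.
\end{proof}


\section{Bijections induced by $(X^3+aX+bY,\,X^2Y-eY^3+cX+dY)$}

In characteristic $3$ the first coordinate of this map is additive, which makes a collision easy to find.

\begin{proof}[Proof of Proposition~\ref{third}]
Call the map $\varphi$. For $x,y,s,t\in\F_q$, the difference $\varphi(x+s,y+t)-\varphi(x-s,y-t)$ is twice
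\[
\bigl(s^3+as+bt,\;\; 2sxy+cs+t(x^2+s^2-et^2+d)\bigr).
\]
It suffices to make this pair vanish with $(s,t)\ne(0,0)$. If $b\ne 0$, put $s=x=1$, choose $t$ to make the first entry zero, and then choose $y$ to make the second entry zero. If $b=0$, then $d\ne 0$. In this case put $s=y=0$, and use Lemma~\ref{norm} to solve $x^2-et^2=-d$ with $t\ne 0$.
\end{proof}


\section{Bijections induced by pairs of cubic forms}

We turn to Proposition~\ref{forms}. Its proof uses two sums, which come from a formula of Carlitz (see \cite[(1.1)]{Hou}).

\begin{lemma}\label{sums}
If $q$ is odd and $e$ is a nonsquare in\/ $\F_q$, then
\[
S_1\colonequals\sum_{x\in\F_q}\frac{1}{x^2-e}=-\frac1{2e}
\qquad\text{and}\qquad
S_2\colonequals\sum_{x\in\F_q}\frac{x^2}{(x^2-e)^2}=-\frac1{8e}.
\]
\end{lemma}

\begin{proof}
Take the logarithmic derivative of $T^q-T=\prod_{x\in\F_q}(T-x)$, and then differentiate once more. This gives
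\[
\sum_{x\in\F_q}\frac1{(x-T)^k}=\frac1{(T^q-T)^k}\qquad\text{for }k=1,2.
\]
Substitute $T=r$, where $r^2=e$ and hence $r^q=-r$. We have $1/(x-r)=(x+r)/(x^2-e)$, and odd functions of $x$ sum to zero. So the case $k=1$ reads $rS_1=-1/(2r)$, and the case $k=2$ reads
\[
\frac1{4e}=\sum_{x\in\F_q}\frac{x^2+e}{(x^2-e)^2}=2S_2-S_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{forms}]
Cubing permutes $\F_q$, so the bijection $(P,Q)$ permutes the lines through the origin. In particular each of $P$ and $Q$ vanishes on exactly one such line, and these two lines differ. So each of $P$ and $Q$ is either the cube of a linear form, or the product of a linear form and an irreducible quadratic form. If both are cubes then \eqref{f2} holds.

Otherwise we may assume that $Q$ is not a cube. Taking its linear factor as $Y$, completing the square and rescaling, we may assume that $Q=Y(X^2-eY^2)$ with $e$ a nonsquare. Then $P(1,0)\ne 0$. After rescaling $P$ and subtracting a multiple of $Q$, we have
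\[
P=X(X^2-eY^2)+\lambda XY^2+\mu Y^3
\]
with $\lambda,\mu\in\F_q$. Now $(P,Q)$ preserves the line $y=0$, so it permutes the other lines through the origin. This means that
\[
g(x)\colonequals\frac{P(x,1)}{Q(x,1)}=x+\frac{\lambda x+\mu}{x^2-e}
\]
permutes $\F_q$. Therefore $0=\sum_{x\in\F_q}(g(x)-x)=\mu S_1$, and $\mu=0$ by Lemma~\ref{sums}. Similarly,
\[
0=\sum_{x\in\F_q}\bigl(g(x)^2-x^2\bigr)=2\lambda eS_1+\lambda^2S_2=-\lambda\Bigl(1+\frac{\lambda}{8e}\Bigr),
\]
so $\lambda$ is $0$ or $-8e$.

If $\lambda=0$ then $(P,Q)=(X^2-eY^2)\cdot(X,Y)$. Identifying $(x,y)$ with $z=x+y\sqrt e$ turns this map into $z\mapsto N(z)z$, which is \eqref{f1}. If $\lambda=-8e$ then $P=X^3-9eXY^2$, which gives \eqref{f3} when $3\mid q$. When $q\equiv 2\pmod 3$, the element $-3$ is a nonsquare, so $-3e=k^2$ for some $k\in\F_q^*$. Then $P\pm 3kQ=(X\pm kY)^3$, which gives \eqref{f2}.
\end{proof}


\section{Complete mappings}

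From now on $f(X)$ is as in Theorem~\ref{main}. If $x,y$ are the coordinates of $z$ in some $\F_q$-basis of $\F_{q^2}$, then $z$ and $z^q$ are linear in $x,y$. Since $f(z)$ is a cubic form in $z$ and $z^q$, the map $f$ is given in any such basis by a pair $(P,Q)$ of cubic forms over $\F_q$. Also $f(t)=t^3f(1)$ for $t\in\F_q$, so $f$ can be injective only when $q\not\equiv 1\pmod 3$.

We deal with even $q$ first. The only earlier result needed for this is Lemma~\ref{cubic}.

\begin{prop}\label{even}
If $q$ is even and $f(X)$ is a complete mapping of\/ $\F_{q^2}$, then \eqref{mono} holds.
\end{prop}

\begin{proof}
If $q=2$ then $f$ permutes the three elements of $\F_4^*$ without fixed points. So $f(z)=\gamma z=\gamma z^{q+2}$ for some $\gamma\in\F_4\setminus\F_2$, as required. Since $q\not\equiv 1\pmod 3$, we may now assume $q\ge 8$.

For $s\in\F_q^*$ we have $f(sz)+s^2\cdot sz=s^3(f(z)+z)$. Every element of $\F_q$ is a square, so $z\mapsto f(z)+tz$ is injective for every $t\in\F_q$. In other words,
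\begin{equation}\label{slope}
f(z)-f(w)\notin\F_q\cdot(z-w)\qquad\text{whenever }z\ne w.
\end{equation}
Let $u,v\in\F_{q^2}$ with $v\ne 0$, and let $\ell\colon\F_{q^2}\to\F_q$ be a linear form with kernel $\F_q v$. Using the forms $P$ and $Q$, expand
\[
\ell\bigl(f(Tv+u)\bigr)=AT^3+BT^2+CT+D.
\]
By \eqref{slope}, this polynomial is injective on $\F_q$ and $A=\ell(f(v))$ is nonzero. So Lemma~\ref{cubic} yields
\begin{equation}\label{key}
A\ne 0\qquad\text{and}\qquad B^2=AC.
\end{equation}

Fix coordinates $x,y$, and apply \eqref{key} with $\ell=y$, $v=(1,0)$ and $u=(0,1)$. It shows that $Q=A(X+BA^{-1}Y)^3+kY^3$ for some $k\in\F_q$. Take $A^{1/3}(x+BA^{-1}y)$ as a new first coordinate on both the source and the target, and keep $y$ as the second. In these coordinates,
\[
P=p_0X^3+p_1X^2Y+p_2XY^2+p_3Y^3\qquad\text{and}\qquad Q=X^3+kY^3
\]
for some $p_i\in\F_q$. Here $p_3\ne 0$, by \eqref{key} with $\ell=x$ and $v=(0,1)$.

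Next, for $m\in\F_q$, take $\ell=y+mx$, $v=(1,m)$ and $u=(0,1)$. The cubic is now $Q(T,mT+1)+mP(T,mT+1)$, so
\begin{align*}
A&=1+p_0m+p_1m^2+(k+p_2)m^3+p_3m^4,\\
B&=m(p_1+km+p_3m^2),\\
C&=m(k+p_2+p_3m).
\end{align*}
Both sides of $B^2=AC$ have degree at most $6$ in $m$, and $q>6$, so they agree as polynomials in $m$. The linear terms give $k=p_2$. Dividing by $m^2$ then leaves
\[
p_1^2+k^2m^2+p_3^2m^4=p_3(1+p_0m+p_1m^2+p_3m^4).
\]
Thus $p_3=p_1^2$, $p_0=0$ and $k^2=p_1^3$. Writing $p_1=s^2$ with $s\in\F_q^*$, we get $k=p_2=s^3$ and $p_3=s^4$, so that
\[
f(x,y)=(x^2+sxy+s^2y^2)\cdot(s^2y,\;x+sy).
\]

Finally, let $\omega$ be a root of $X^2+X+1$, so that $\omega^q=\omega^2$. The $\F_q$-linear bijection $\rho(x,y)\colonequals x+\omega sy$ onto $\F_{q^2}$ satisfies
\[
N(\rho(x,y))=x^2+sxy+s^2y^2\qquad\text{and}\qquad\rho(s^2y,\,x+sy)=\omega s\,\rho(x,y).
\]
Hence $\rho\circ f\circ\rho^{-1}$ is $z\mapsto\gamma z^{q+2}$ with $\gamma\colonequals\omega s$. Since $\gamma^{q-1}=\omega$, this is \eqref{mono}.
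\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that the $\F_q$-linear maps from $\F_{q^2}$ to itself are the maps $z\mapsto\alpha z^q+\beta z$, and that such a map is invertible exactly when $N(\alpha)\ne N(\beta)$.

Suppose that $3\mid q$ and $b=c=0$. Then $f(z)=a(z^3)^q+dz^3$ is bijective exactly when $a^{q+1}\ne d^{q+1}$. The additive map $f(z)+z=z(az^{3q-1}+dz^2+1)$ is bijective exactly when it has no nonzero root. So in this case $f(X)$ is a complete mapping if and only if \eqref{add} holds.

Next let $\gamma$ be as in \eqref{mono}. Then $\omega\colonequals-\gamma^{q-1}$ satisfies $\omega^2+\omega+1=0$ and $\omega^{q+1}=1$, so $3$ divides $q$ or $q+1$. Hence $\gcd(q+2,q^2-1)=\gcd(q+2,3)=1$, and $\gamma X^{q+2}$ permutes $\F_{q^2}$. So does $\gamma X^{q+2}+X=\gamma(X^{q+2}+\gamma^{-1}X)$, by \eqref{first1}, because $\gamma^{-1}$ satisfies the same equation as $\gamma$. Linear conjugates of complete mappings are complete mappings, so \eqref{mono} is sufficient.

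For necessity, let $f(X)$ be a complete mapping, so that $q\not\equiv 1\pmod 3$. By Proposition~\ref{even} we may assume that $q$ is odd. Proposition~\ref{forms} provides $\F_q$-linear bijections $\rho$ and $\eta$ for which $g\colonequals\rho\circ f\circ\eta$ is one of \eqref{f1}--\eqref{f3}. The linear map $L\colonequals\rho\circ\eta$ is invertible, and
\[
g+L=\rho\circ(f(X)+X)\circ\eta
\]
is bijective. Proposition~\ref{third} therefore rules out \eqref{f3}, and Proposition~\ref{second} rules out \eqref{f2} unless $3\mid q$. Two cases remain.

If $g$ is \eqref{f2} and $3\mid q$, then $f$ is additive. Since $f(tz)=t^3f(z)$ for $t\in\F_q$, the map $z\mapsto f(z^{1/3})$ is $\F_q$-linear, so $f(z)=\alpha z^{3q}+\beta z^3$ for some $\alpha,\beta\in\F_{q^2}$. As $q\ge 3$, the exponents $3q$, $2q+1$, $q+2$ and $3$ are distinct modulo $q^2-1$. Therefore $b=c=0$, and we showed above that \eqref{add} then holds.

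If $g$ is \eqref{f1}, write $L(z)=\alpha z^q+\beta z$. Then \eqref{first2} gives $\alpha=0$, so $\beta\ne 0$, and \eqref{first1} gives $\beta^{2q-2}-\beta^{q-1}+1=0$. Now $\eta^{-1}\circ f\circ\eta=L^{-1}\circ g$ is the map $z\mapsto\beta^{-1}z^{q+2}$, so \eqref{mono} holds with $\gamma=\beta^{-1}$.
\end{proof}


\end{document}
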